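\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\mean#1{\{\!\!\{\,#1\,\}\!\!\}}
\def\wt{\widetilde}
\def\wh{\widehat}

\begin{document}

\title[Exact constants for zero mean boundary traces]
{An elementary derivation of the exact constants in Poincar\'e type
inequalities with zero mean boundary traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov and Repin found the exact constants in two Poincar\'e type
inequalities for functions with zero mean on a part of the boundary of a
rectangle, a parallelepiped, or an isosceles right triangle. We give short
proofs of all these results. The main tools are a one-dimensional inequality,
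obtained by expanding a square, and the comparison of a domain with its smaller
copies. As an application, we find one of the two constants that they left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let
$\Gamma\subset\partial\Omega$ have positive surface measure $|\Gamma|$. We write
$\mean{w}_D$ for the mean of a real function $w$ over a set $D$, and
$\|w\|_D$ for its norm in $L^2(D)$. Put
$$
\wt H^1(\Omega,\Gamma)=\{w\in H^1(\Omega)\mid \mean{w}_\Gamma=0\}.
$$
The subject of this paper is the least constants in the inequalities
\begin{align}
\|w\|_\Omega&\le C_1(\Omega,\Gamma)\,\|\nabla w\|_\Omega,
&&\forall w\in\wt H^1(\Omega,\Gamma),\label{C1}\\
\|w\|_\Gamma&\le C_2(\Omega,\Gamma)\,\|\nabla w\|_\Omega,
&&\forall w\in\wt H^1(\Omega,\Gamma).\label{C2}
\end{align}

A.~I.~Nazarov and S.~I.~Repin \cite{NR} determined both constants in the five
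situations listed below. This list is the main result of their paper, and we
prove all of it. Here a box is a rectangle or a rectangular parallelepiped (we
allow any dimension), and a triangle is an isosceles right triangle.

\begin{center}
\medskip
\begin{tabular}{llll}
$\Omega$&$\Gamma$&in \cite{NR}&in this paper\\ \hline
box&one face&Proposition 2.1&Proposition \ref{face}\\
box&$\partial\Omega$&Theorems 2.1--2.4&Theorems \ref{box1}, \ref{box2}\\
triangle&hypotenuse&Theorems 3.5, 3.6&Theorems \ref{hyp1}, \ref{hyp2}\\
triangle&one leg&Theorems 3.1, 3.2&Theorems \ref{leg1}, \ref{leg2}\\
triangle&two legs&Theorems 3.3, 3.4&Theorem \ref{legs}
\end{tabular}
\medskip
\end{center}

The extremal functions are explicit, and we take them from \cite{NR}. The
difficulty is to show that no other function does better. In \cite{NR} this is
done by studying the associated eigenvalue problems. The proofs use interlacing
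of eigenvalues, the maximum principle, implicit differentiation of a
transcendental equation, and a sign property of the primitive of the trace of a
minimizer. For $d=3$, the final comparison of the candidates for $C_2$ is left
to calculations that are not displayed.

Other proofs of parts of the list are known. The constant $C_1$ for a leg is the
Babu\v ska--Aziz constant, found earlier by F.~Kikuchi and X.~Liu \cite{KL}.
The number $C_2^{-2}$ is the first positive Steklov or sloshing eigenvalue, and
the sloshing modes of the triangle are classical \cite[Ch.~IX]{Lamb}.
A.~Girouard and I.~Polterovich \cite{GP} obtained the whole Steklov spectrum of
the square from the completeness of the eigenfunctions of a vibrating beam. As
noted in \cite{MR}, this yields $C_2$ for the triangles. The shortest earlier
approach to $C_2$ known to us is that of A.~Girouard, J.~Lagac\'e,
I.~Polterovich and A.~Savo \cite{GLPS}; see also R.~S.~Laugesen \cite{L}. There
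one diagonalizes the Robin problem on intervals, passes to products, identifies
Steklov eigenfunctions with Robin zero modes, and selects the lowest one.

Our proofs need no Steklov or Robin spectrum, and no theorem on the existence
or sign of minimizers. Besides Green's formula, density of smooth functions and
even reflection in $H^1$, they use three standard facts.
\begin{itemize}
\item[(A)] The constants $C_1$ and $C_2$ are finite. A dilation of
$(\Omega,\Gamma)$ with ratio $t$ multiplies $C_1$ and $C_2^2$ by $t$.
\item[(B)] If $\Omega$ is an interval or a box with longest edge $H$, and
$\mean{w}_\Omega=0$, then $\|w\|_\Omega\le\frac H\pi\|\nabla w\|_\Omega$. This
is seen from the cosine series of $w$.
\item[(C)] If $\mean{w}_D=0$, then $\|w\|_D\le\|w-c\|_D$ for every constant $c$.
\end{itemize}

Section 2 treats boxes. From \cite{NR} we keep the splitting by parity and the
observation that even functions can be handled by scaling. The eigenvalue
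comparisons are replaced by the triangle inequality for $C_1$ and by the
monotonicity of $\tanh$ and $\cot$ for $C_2$.

Section 3 treats triangles. The main point is that the constants $C_2$ for the
leg and for the hypotenuse bound each other. This gives the value for the
hypotenuse first, with no special functions, and the value for the leg follows
from it. The self-similarity of this triangle was used for a different
inequality, of Poincar\'e--Sobolev type, in \cite{BVV}.

In Section 4 we find $C_1$ for the whole boundary of the triangle, which is
stated as an open problem in \cite[Section 3]{NR}. The error estimate of
\cite[Section 4]{NR}, in which the constants serve only as data, is not
discussed here.

\section{Exact constants for boxes}

The first lemma is an instance of the classical Jacobi--Picone identity.

\begin{Lemma}\label{oneD}
Let $f\in H^1(0,a)$. Then, for $\beta>0$,
\begin{equation}\label{tanh}
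\beta\tanh(\beta a)\,f(a)^2\le\int_0^a\big(f'^2+\beta^2f^2\big)\,dt.
\end{equation}
If $f(0)=0$ and $0<\alpha a\le\frac\pi2$, then also
\begin{equation}\label{cot}
\alpha\cot(\alpha a)\,f(a)^2\le\int_0^a\big(f'^2-\alpha^2f^2\big)\,dt.
\end{equation}
\end{Lemma}

\begin{proof}
Integrate the relation $0\le(f'-pf)^2=f'^2+(p'+p^2)f^2-(pf^2)'$ over
$(\varepsilon,a)$, with $p=\beta\tanh\beta t$ or $p=\alpha\cot\alpha t$. Then
$p'+p^2$ equals $\beta^2$ or $-\alpha^2$, respectively. The term
$p(\varepsilon)f(\varepsilon)^2$ tends to zero with $\varepsilon$; in the second
case this is because $f(\varepsilon)^2\le\varepsilon\int_0^\varepsilon f'^2\,dt$.
\end{proof}

\begin{Lemma}\label{union}
If $\Gamma$ is divided into parts $\Gamma_1,\dots,\Gamma_m$ of positive measure,
then
$$
C_1(\Omega,\Gamma)\le\sum_{j=1}^m\frac{|\Gamma_j|}{|\Gamma|}\,C_1(\Omega,\Gamma_j).
$$
\end{Lemma}

\begin{proof}
If $\mean{w}_\Gamma=0$, then
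$w=\sum_j\frac{|\Gamma_j|}{|\Gamma|}\big(w-\mean{w}_{\Gamma_j}\big)$. Apply the
triangle inequality in $L^2(\Omega)$.
\end{proof}

\begin{Proposition}\label{face}
Let $\Omega=\prod_{i=1}^d(0,h_i)$, let $\Gamma$ be the face $\{x_1=0\}$, and put
$H=\max\{h_2;\dots;h_d\}$. Then
$$
C_1(\Omega,\Gamma)=\frac1\pi\max\{2h_1;H\},\qquad
C_2(\Omega,\Gamma)=\Big(\frac\pi H\tanh\frac{\pi h_1}H\Big)^{-\frac12}.
$$
\end{Proposition}

\begin{proof}
Write $w\in\wt H^1(\Omega,\Gamma)$ as $f(x_1)+r$, where $f(x_1)$ is the mean of
$w$ over the cross-section. The two terms are orthogonal in $L^2(\Omega)$, and so
are their gradients. Put $k=\pi/H$. By (B) on the cross-sections,
$$
k^2\|r\|_\Omega^2\le\sum_{i\ge2}\|\partial_ir\|_\Omega^2.
$$
Since $f(0)=0$, \eqref{cot} with $\alpha=\frac\pi{2h_1}$ gives
$\|f\|_\Omega\le\frac{2h_1}\pi\|\nabla f\|_\Omega$. These two estimates give the
upper bound for $C_1$. Next, $w=r$ on $\Gamma$. Applying \eqref{tanh} on the
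segments perpendicular to $\Gamma$, we get
$$
k\tanh(kh_1)\,\|w\|_\Gamma^2\le\|\partial_1r\|_\Omega^2+k^2\|r\|_\Omega^2
\le\|\nabla r\|^2_\Omega\le\|\nabla w\|_\Omega^2.
$$
Choose $j\ge2$ with $h_j=H$. The bound for $C_1$ is attained by
$\sin\frac{\pi x_1}{2h_1}$ or by $\cos kx_j$, and the bound for $C_2$ by
$\cos(kx_j)\cosh k(x_1-h_1)$.
\end{proof}

For the rest of this section,
$$
\Omega=\prod_{i=1}^d(-a_i,a_i),\qquad a_i=\frac{h_i}2,\qquad
h_d=\max_ih_i,\qquad\Gamma=\partial\Omega.
$$
Let $\Omega^+=\prod_i(0,a_i)$, and let $\Gamma^+$ be the union of its $d$ faces
$\{x_i=a_i\}$.

Every $w\in\wt H^1(\Omega,\Gamma)$ is the sum of $2^d$ components, each even or
odd in every variable. They are mutually orthogonal in $L^2(\Omega)$ and in
$L^2(\Gamma)$, and their gradients are orthogonal too. A component that is odd
in some variable has zero mean on $\Omega$ and on $\Gamma$. Hence the component
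that is even in all variables has zero mean on $\Gamma$, and so on $\Gamma^+$.
It is therefore enough to prove \eqref{C1} and \eqref{C2} for a single
component. For such a function we may replace $(\Omega,\Gamma)$ by
$(\Omega^+,\Gamma^+)$, since this divides all squared norms by $2^d$.

\begin{Theorem}\label{box1}
$C_1(\Omega,\partial\Omega)=h_d/\pi$.
\end{Theorem}

\begin{proof}
For a component that is odd in some variable, use (B). For the even component,
note that by Proposition \ref{face} each face of $\Omega^+$ has the constant
$C_1\le2a_d/\pi$. So $C_1(\Omega^+,\Gamma^+)\le h_d/\pi$ by Lemma \ref{union}.
The function $\sin(\pi x_d/h_d)$ gives equality.
\end{proof}

Now consider the following system for positive
$\sigma,\beta_1,\dots,\beta_{d-1}$ and $\alpha<\frac\pi{2a_d}$:
\begin{equation}\label{system}
\beta_i\tanh(\beta_ia_i)=\sigma\quad(i<d),\qquad
\alpha\cot(\alpha a_d)=\sigma,\qquad
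\alpha^2=\sum_{i<d}\beta_i^2.
\end{equation}
It has exactly one solution. Indeed, as $\sigma$ runs through $(0,1/a_d)$, the
first $d$ equations define continuous functions $\beta_i(\sigma)$, which
increase from zero, and $\alpha(\sigma)$, which decreases to zero.

\begin{Theorem}\label{box2}
$C_2(\Omega,\partial\Omega)=\sigma^{-\frac12}$, where $\sigma$ is defined by
\eqref{system}.
\end{Theorem}

\begin{proof}
Put $K=C_2(\Omega,\partial\Omega)^2$. By \eqref{system}, the function
\begin{equation}\label{U}
U(x)=\sin(\alpha x_d)\prod_{i<d}\cosh(\beta_ix_i)
\end{equation}
is harmonic and satisfies $\partial_{\bf n}U=\sigma U$ on $\Gamma$. It is odd in
$x_d$, and $\|\nabla U\|_\Omega^2=\sigma\|U\|_\Gamma^2$. Thus $K\ge1/\sigma$.

Let $w$ be a component that is odd in $x_j$. On the segments of $\Omega^+$
parallel to the axes, apply
\begin{itemize}
\item \eqref{cot} with $\alpha$ in the direction $x_j$;
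\item \eqref{tanh} with $\beta_i$ in each direction $x_i$, $i\ne j,d$;
\item \eqref{tanh} with $\beta_j$ in the direction $x_d$, if $j\neq d$.
\end{itemize}
All the coefficients on the left are at least $\sigma$, because $a_j\le a_d$,
$\cot$ decreases and $\tanh$ increases. Integrating over the remaining variables
and adding, we obtain
$$
\sigma\|w\|_{\Gamma^+}^2\le\|\nabla w\|_{\Omega^+}^2+
\Big(\sum_{i<d}\beta_i^2-\alpha^2\Big)\|w\|_{\Omega^+}^2
=\|\nabla w\|_{\Omega^+}^2.
$$

Let $w$ be the even component, and put $c=\mean{w}_{\partial\Omega^+}$. The box
$\Omega^+$ is a copy of $\Omega$ of half the size, so (C) and (A) give
$$
\|w\|_{\Gamma^+}^2\le\|w-c\|_{\Gamma^+}^2\le\|w-c\|_{\partial\Omega^+}^2
\le\frac K2\,\|\nabla w\|_{\Omega^+}^2.
$$
Hence $K\le\max\{1/\sigma;K/2\}$. As $K$ is finite, $K\le1/\sigma$.
\end{proof}

\begin{Remark}\label{formulas}
Here is how \eqref{system} turns into the formulas of \cite{NR}. For $d=2$ we
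have $\alpha=\beta_1$. Put $\alpha_0=\sqrt{h_2/h_1}$ and
$z_0=\frac\alpha2\sqrt{h_1h_2}$. Then
$$
\sigma=\frac{2z_0}{\sqrt{h_1h_2}}\tanh\frac{z_0}{\alpha_0},\qquad
\tanh\frac{z_0}{\alpha_0}\,\tan(z_0\alpha_0)=1,\qquad 0<z_0\alpha_0<\frac\pi2.
$$
For $d=3$ put $z_i=\beta_ia_i$ and $R=(1+\tanh^2z_1/\tanh^2z_2)^{1/2}$. Then
$\alpha=\beta_1R$, and
$$
\frac\sigma2=\frac{z_1}{h_1}\tanh z_1=\frac{z_2}{h_2}\tanh z_2
=\frac{z_1R}{h_1}\cot\frac{z_1h_3R}{h_1},\qquad 0<\frac{z_1h_3R}{h_1}<\frac\pi2.
$$
\end{Remark}

\section{Exact constants for triangles}

We use two positions of the isosceles right triangle:
$$
S_h=\{|x_2|<x_1<h\},\qquad T_h=\{0<x_2<x_1<h\}.
$$
In Cases 1 and 2, $\Gamma$ is the side lying on the line $x_1=h$. It is the
hypotenuse of $S_h$, of length $2h$, or a leg of $T_h$, of length $h$. In the
proofs for these cases we take $h=1$, as (A) allows.

The next lemma turns a rough estimate into an exact one. It is an elementary
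form of the interlacing principle used in \cite{NR} for $C_1$.

\begin{Lemma}\label{subtract}
Let $D=\Omega$ or $D=\Gamma$, and put $V=\wt H^1(\Omega,\Gamma)$. Suppose that
$v\in V\setminus\{0\}$ and $\lambda>0$ satisfy
\begin{equation}\label{weak}
\int_\Omega\nabla v\cdot\nabla w=\lambda\int_Dvw,\qquad\forall w\in V.
\end{equation}
Suppose also that there are a linear functional $\ell$ on $V$ and a number
$\Lambda>\lambda$ such that
\begin{equation}\label{rough}
\|\nabla r\|_\Omega^2\ge\Lambda\|r\|_D^2\qquad\text{whenever }r\in V,\ \ell(r)=0.
\end{equation}
Then $\|\nabla w\|_\Omega^2\ge\lambda\|w\|_D^2$ for all $w\in V$, with equality
for $w=v$.
\end{Lemma}

\begin{proof}
By \eqref{weak}, $\|\nabla v\|_\Omega^2=\lambda\|v\|_D^2$, and this number is
positive since $v$ is not constant. So \eqref{rough} forces $\ell(v)\ne0$, and
every $w\in V$ has the form $tv+r$ with $t\in\mathbb R$ and $\ell(r)=0$. By
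\eqref{weak} and \eqref{rough},
$$
\|\nabla w\|_\Omega^2-\lambda\|w\|_D^2=\|\nabla r\|_\Omega^2-\lambda\|r\|_D^2\ge0.
\qedhere
$$
\end{proof}

\subsection{Case 1: the hypotenuse}

The function $z\cot z$ decreases on $(0,\pi)$. Its value is
$-0.91\ldots$ at $z=2$ and $-1.20\ldots$ at $z=2\pi/3$. So the equation
$z\cot z+1=0$ has a single root $\wt z_0\approx2.02876$ in $(0,\pi)$, and
\begin{equation}\label{zbounds}
2<\wt z_0<\frac{2\pi}3<\frac\pi{\sqrt2}.
\end{equation}

\begin{Theorem}\label{hyp1}
$C_1(S_h,\Gamma)=h/\wt z_0$.
\end{Theorem}

\begin{proof}
Put $z=\wt z_0$ and $v=\cos zx_1+\cos zx_2$. Then $-\Delta v=z^2v$. The normal
derivative of $v$ vanishes on the legs by symmetry and is constant on $\Gamma$.
Also $\mean{v}_\Gamma=\cos z+z^{-1}\sin z=0$. Green's formula gives \eqref{weak}
with $D=S_1$ and $\lambda=z^2$.

Even reflection in the hypotenuse turns $S_1$ into a square with side $\sqrt2$.
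Hence, by (B),
\begin{equation}\label{poincare}
\|\nabla r\|_{S_1}^2\ge\frac{\pi^2}2\|r\|_{S_1}^2\qquad
\text{if }r\in H^1(S_1),\ \mean{r}_{S_1}=0.
\end{equation}
Since $z^2<\pi^2/2$, Lemma \ref{subtract} applies with $\ell(r)=\mean{r}_{S_1}$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.7]
\draw (0,0)--(1,0)--(1,1)--cycle;
\draw[very thick] (1,0)--(1,1);
\draw[thick,dashed] (.6,0)--(.6,.6)--(1,.6);
\node[below] at (.6,0) {$(t,0)$};
\node[above left] at (.6,.6) {$(t,t)$};
\node[right] at (1,.6) {$(1,t)$};
\node at (0,.9) {(a)};
\begin{scope}[xshift=1.9cm]
\fill[black!12] (1,0)--(1,1)--(.5,.5)--cycle;
\draw (0,0)--(1,0)--(1,1)--cycle;
\draw (1,0)--(.5,.5);
\draw[dashed] (.5,.5)--(1,.5);
\draw[very thick] (1,0)--(1,1);
\node[right] at (1,.5) {$\Gamma$};
\node at (0,.9) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A path of length $1$ in $\overline{T_1}$. (b) The shaded triangle
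$S'\subset T_1$ and its two halves.}\label{fig}
\end{figure}

Let $S'$ be the triangle with vertices $(1,0)$, $(1,1)$, $(\frac12,\frac12)$; see
Fig.~\ref{fig}b. It lies in $T_1$, it is a translate of $S_{1/2}$, and its
hypotenuse is the leg $\Gamma$ of $T_1$.

\begin{Theorem}\label{hyp2}
$C_2(S_h,\Gamma)=h^{\frac12}$.
\end{Theorem}

\begin{proof}
Put $K=C_2(S_1,\Gamma)^2$ and $L=C_2(T_1,\Gamma)^2$. Restriction of functions
from $T_1$ to $S'$ and (A) show that
\begin{equation}\label{LK}
L\le K/2.
\end{equation}

Split a function from $\wt H^1(S_1,\Gamma)$ into its even and odd parts with
respect to $x_2$. As in Section 2, they may be estimated separately on $T_1$.
The even part has zero mean on the leg of $T_1$, so it satisfies \eqref{C2} with
the constant $L^{1/2}$. The odd part $w$ vanishes for $x_2=0$, and we may assume
it smooth. The path from $(t,0)$ through $(t,t)$ to $(1,t)$ has length $1$
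(Fig.~\ref{fig}a). By the Cauchy--Schwarz inequality,
$$
w(1,t)^2\le\int_0^t|\partial_2w(t,s)|^2\,ds+\int_t^1|\partial_1w(s,t)|^2\,ds.
$$
Integration over $t\in(0,1)$ gives
$\int_0^1w(1,t)^2\,dt\le\|\nabla w\|_{T_1}^2$.

Thus $K\le\max\{1;L\}\le\max\{1;K/2\}$, and so $K\le1$. For $w=x_1x_2$ we have
$\|w\|_\Gamma^2=\|\nabla w\|_{S_1}^2=\frac23$. Hence $K=1$.
\end{proof}

\subsection{Case 2: one leg}

\begin{Theorem}\label{leg1}
$C_1(T_h,\Gamma)=h/\wt z_0$.
\end{Theorem}

\begin{proof}
Extend functions evenly in $x_2$ and apply Theorem \ref{hyp1}. The extremal
function $v$ of that theorem is even in $x_2$, so the bound is attained.
\end{proof}

The function $\tan z+\tanh z$ is positive on $(0,\frac\pi2)$, and increases from
$-\infty$ to $\tanh\pi$ on $(\frac\pi2,\pi)$. Let $\wh z_0\approx2.3650$ be its
only zero in $(0,\pi)$.

\begin{Theorem}\label{leg2}
$C_2(T_h,\Gamma)=\big(\frac{\wh z_0}h\tanh\wh z_0\big)^{-\frac12}$.
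\end{Theorem}

\begin{proof}
Put $z=\wh z_0$ and $\lambda=z\tanh z$. The function
$$
v=\cos zx_1\,\cosh zx_2+\cosh zx_1\,\cos zx_2
$$
is harmonic, and $\partial_{\bf n}v=0$ on the lines $x_2=0$ and $x_2=x_1$ by
symmetry. Since $-\sin z=\tanh z\cos z$, we have $\partial_{\bf n}v=\lambda v$ on
$\Gamma$. So \eqref{weak} holds with $D=\Gamma$ for all $w\in H^1(T_1)$, and the
choice $w=1$ shows that $\mean{v}_\Gamma=0$.

Let $\ell(r)$ be the mean of $r$ over the lower half of $\Gamma$. If
$r\in\wt H^1(T_1,\Gamma)$ and $\ell(r)=0$, then $r$ has zero mean on both halves
of $\Gamma$. These halves are legs of the two copies of $T_{1/2}$ that make up
$S'$ (Fig.~\ref{fig}b). By \eqref{LK} and Theorem \ref{hyp2}, $L\le\frac12$.
Applying \eqref{C2} in each copy, we get
$$
\|r\|_\Gamma^2\le\frac L2\|\nabla r\|_{S'}^2\le\frac14\|\nabla r\|_{T_1}^2.
$$
Since $\lambda<\pi<4$, Lemma \ref{subtract} completes the proof.
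\end{proof}

\subsection{Case 3: both legs}

\begin{Theorem}\label{legs}
Let $\Gamma$ be the union of the legs of $T_h$. Then
$$
C_1(T_h,\Gamma)=\frac h\pi,\qquad
C_2(T_h,\Gamma)=\Big(\frac{2z_0}h\tanh z_0\Big)^{-\frac12},
$$
where $z_0\approx0.93755$ is the root of $\tan z\tanh z=1$ in $(0,\frac\pi2)$.
\end{Theorem}

\begin{proof}
As in \cite{NR}, reflect in the hypotenuse. This identifies
$\wt H^1(T_h,\Gamma)$ with the functions on the square $(0,h)^2$ that are
symmetric in $x_1,x_2$ and have zero mean on its boundary. Theorems \ref{box1},
\ref{box2} and Remark \ref{formulas} give the upper bounds. In the coordinates
$y_i=x_i-\frac h2$, they are attained by the symmetric functions
$$
\sin\frac{\pi y_1}h+\sin\frac{\pi y_2}h\qquad\text{and}\qquad
U(y_1,y_2)+U(y_2,y_1),
$$
with $U$ from \eqref{U}. Indeed, each is a sum of two extremal functions of
different parity.
\end{proof}

\section{An application: the whole boundary of a triangle}

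For $\Gamma=\partial\Omega$ the triangle is not treated in \cite{NR}. Lemma
\ref{union} reduces the constant $C_1$ to the cases already considered. We have
not found the following value in the literature.

\begin{Theorem}
If $\Omega$ is an isosceles right triangle with legs of length $l$, then
$C_1(\Omega,\partial\Omega)=l/\pi$.
\end{Theorem}

\begin{proof}
We may take $\Omega=S_1$, so that $l=\sqrt2$. Split a function from
$\wt H^1(S_1,\partial S_1)$ into its even and odd parts in $x_2$. The odd part
has zero mean on $S_1$, and \eqref{poincare} gives the required bound for it.

The even part has zero mean on the union of two sides of $T_1$: the leg
$\Gamma_1$ on the line $x_1=1$, and the hypotenuse $\Gamma_2$. The triangle $T_1$
is congruent to $S_{1/\sqrt2}$. By Theorems \ref{leg1} and \ref{hyp1},
$$
|\Gamma_1|\,C_1(T_1,\Gamma_1)=|\Gamma_2|\,C_1(T_1,\Gamma_2)=1/\wt z_0.
$$
Lemma \ref{union} and \eqref{zbounds} now give
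$$
C_1(T_1,\Gamma_1\cup\Gamma_2)\le\frac2{(1+\sqrt2)\,\wt z_0}<\sqrt2-1<\frac{\sqrt2}\pi.
$$

Finally, the function $u=\sin\frac{\pi x_1}2\sin\frac{\pi x_2}2$ is odd in $x_2$.
It satisfies $-\Delta u=\frac{\pi^2}2u$ in $S_1$ and $\partial_{\bf n}u=0$ on
$\partial S_1$, so it gives equality.
\end{proof}

The constant $C_2$ for the whole boundary of the triangle is not determined by
these arguments.

\end{document}
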